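\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wh}{\widehat}

\title[Smith inequalities for compact Lie groups]
{The Smith inequality in Lagrangian Floer homology\\ for compact Lie groups}
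\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all compact Lie groups $G$ and fields $\kk$ for which exact
Lagrangian Floer homology satisfies the Smith inequality whenever the normal
data of the fixed locus of $G$ are stably trivial. In odd characteristic $p$
these are the products of a torus and a finite abelian $p$-group. In
characteristic zero they are the tori, and in characteristic two they are the
elementary abelian $2$-groups. In contrast with topology, the inequality fails
for every nonabelian $p$-group, and it fails over $\F_2$ for $\Z_4$ and $S^1$.

The positive part extends a theorem of Bao, Lawson and Mak for $G=\Z_p$. It
needs only a stable real polarization, and only along those components of the
fixed locus that are counted. The proof passes to neighborhoods of fixed loci,
where an abelian $p$-group can be exchanged step by step for an elementary
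abelian group of the same order. The main counterexamples are moment
Lagrangians of special unitary groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Let $G$ be a compact Lie group and $\kk$ a field of characteristic $p\ge0$.
If $G$ is a torus or a finite $p$-group, then every compact $G$-manifold $S$
satisfies the Smith inequality $\dim H_*(S;\kk)\ge\dim H_*(S^G;\kk)$
\cite{Bredon}. Now let $G$ act on a Liouville manifold $M$ and preserve two
exact Lagrangians $L_0,L_1$. The corresponding statement in Floer theory is
\begin{equation}\label{eq:smith}
 \dim HF(L_0,L_1;\kk)\ \ge\ \dim HF(L_0^G,L_1^G;\kk).
\end{equation}
Seidel and Smith \cite{SS} proved \eqref{eq:smith} for $G=\Z_2$ and $\kk=\F_2$
when the normal bundles of $M^G$, $L_0^G$ and $L_1^G$ are compatibly stably
trivial, and showed that it can fail otherwise. Bao, Lawson and Mak
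\cite[Theorem~1.1]{BLM} proved it for $G=\Z_p$ and $\kk=\F_p$, $p$ odd, under
the equivariant form of that hypothesis. For $\Z_2$, Alishahi, Hendricks and Mak
\cite{AHM} have since weakened the hypothesis to a stable real polarization.

In topology one goes from $\Z_p$ to all $p$-groups by induction along a central
series. In Floer theory this induction would need a new hypothesis at each
intermediate fixed locus. We decide when a hypothesis along $M^G$ alone is
enough. Call $(G,\kk)$ \emph{admissible} in the following cases:
\begin{enumerate}[label=(\alph*)]
\item $p$ is odd and $G$ is the product of a torus and a finite abelian
$p$-group;
\item $p=0$ and $G$ is a torus;
\item $p=2$ and $G\cong\Z_2^r$ for some $r\ge0$.
\end{enumerate}
Tori of dimension zero are allowed. The terms in the next two theorems are
defined in Subsections~\ref{ss:setup} and~\ref{ss:normal}. For $p\ne2$, a
$G$-triple $(M,L_0,L_1)$ includes invariant relative Pin structures, and fixed
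Lagrangians carry the induced ones.

\begin{theorem}[Admissible groups; Theorem~\ref{thm:positive}]\label{thm:A}
Let $(G,\kk)$ be admissible and let $(M,L_0,L_1)$ be a $G$-triple. Let
$F_1,\dots,F_m$ be distinct components of $M^G$ whose normal data have stable
real polarizations. Then
\[
 \dim HF(L_0,L_1;\kk)\ \ge\ \sum_{j=1}^m\dim HF(L_0\cap F_j,L_1\cap F_j;\kk).
\]
\end{theorem}

Nothing is assumed about the other components of $M^G$, or about the fixed loci
of proper subgroups. A stable normal trivialization is a stable real
polarization, so Theorem~\ref{thm:A} contains \cite[Theorem~1.1]{BLM}. The list
of groups cannot be enlarged, even under the strongest form of the hypothesis.

\begin{theorem}[All other groups; Theorem~\ref{thm:negative}]\label{thm:B}
If $(G,\kk)$ is not admissible, then there is a $G$-triple with spin Lagrangians
and trivial normal datum along all of $M^G$ such that
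\[
 HF(L_0,L_1;\kk)=0,\qquad HF(L_0^G,L_1^G;\kk)\ne0 .
\]
If $G$ is nonabelian, one can arrange that $M^G$ is finite and that a compactly
supported Hamiltonian isotopy displaces $L_0$ from $L_1$.
\end{theorem}

An isolated fixed point always has a real polarization. This gives a statement
with no normal hypothesis, which by Theorem~\ref{thm:B} is false for every
nonabelian group.

\begin{corollary}[Isolated fixed points]\label{cor:isolated}
For admissible $(G,\kk)$ and any $G$-triple, $\dim HF(L_0,L_1;\kk)$ is at least
the number of isolated points of $M^G$ that lie in $L_0\cap L_1$.
\end{corollary}

\subsection{The change of group}

{\it The obstruction.}
Let $G=\Z_{p^2}$ with $p$ odd, and let $C\subset G$ have order $p$. Localized
Borel cohomology over $\F_p$ detects $M^C$ and not $M^G$. Along $M^C$ we have no
hypothesis, so we cannot compare $HF(L_0,L_1)$ with $HF(L_0^C,L_1^C)$.

{\it The idea.}
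The action of $C$ on the normal bundle of $M^C$ extends to a circle action,
which preserves the normal bundles of both fixed Lagrangians. Choose a character
of $G$ that is injective on $C$. Composing the action of $G$ with the inverse of
this character, acting through the circle, cancels the action of $C$. Thus
$C\times G/C$ acts on a neighborhood of $M^C$, with the same fixed locus as $G$.
By repeating this step we replace any abelian $p$-group by an elementary abelian
one. The two ingredients explain the shape of the answer. The character does not
exist if $C$ lies in the commutator subgroup, and the circle action need not
exist if $p=2$.

\subsection{The geometric ingredients}
The new action is defined only near a fixed locus, so we need a lower bound for
$\dim HF$ that depends only on such a neighborhood. For $E=\Z_p^r$ we use the
growth rate $\rho_E$ of the Floer homology of finite approximations to the Borel
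construction. We prove three things about it. It does not increase when $E$ is
enlarged. It depends only on the normal data of $M^E$, and these data are
realized by a model to which their symmetries extend. Finally, for polarized
normal data it equals the dimension of the Floer homology of the fixed pair.
Only ordinary Floer complexes occur, and no new gluing analysis is needed.

\subsection{Related work}
The closest results are those of \cite{SS,BLM,AHM}. The introduction of
\cite{AHM} raises the problem of combining real polarizations with odd primes
and with circle actions. Theorem~\ref{thm:A} does this at the level of ranks; we
do not construct localization spectral sequences. For involutions, Large
\cite{Large} proved a twisted localization theorem and deduced \eqref{eq:smith}
from a stable tangent-normal isomorphism, a hypothesis that we do not treat.

Several of our tools are borrowed. The suspension and the straightening of the
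Lagrangians follow \cite{SS,BLM}. Cotangent bundles of approximations to
classifying spaces are used as in Cazassus \cite{Caz}. Shrinking a Liouville
subdomain is familiar from Viterbo functoriality \cite{AS}, and the comparison
of completions is an equivariant form of \cite[Proposition~11.8]{CE}. Confining
strips by a holomorphic quadratic function is the usual argument for Morse--Bott
thimbles; compare \cite[Section~7]{AAK}. The counterexamples use Weinstein's
moment Lagrangian \cite{Wei}.

Abelian $p$-groups play a similar role for closed manifolds. For $p$ odd they
cannot act smoothly on a closed oriented manifold of positive dimension with
exactly one fixed point \cite{Browder,ES}. A nonabelian group does act in this
way on $\mathbb P(V\oplus\C)$, for $V$ irreducible of dimension at least two;
see \cite{Haution}. We do not use these results.

\subsection{Organization}
Section~\ref{sec:floer} proves Theorem~\ref{thm:A} and
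Corollary~\ref{cor:isolated}. Section~\ref{sec:counter} proves
Theorem~\ref{thm:B} and can be read after Subsection~\ref{ss:normal}.
Appendix~\ref{app:signs} contains two lemmas on orientations. It is followed by
a table of notation.

\section{Floer theory with abelian symmetry}\label{sec:floer}

\noindent{\it Roadmap.} After the definitions, the proof has four stages.
\begin{enumerate}[label=\textup{Stage \Roman*.},leftmargin=*]
\item We define $\rho_E$ and show that it does not increase with $E$
(Subsection~\ref{ss:rank}).
\item We show that $\rho_E$ depends only on the normal data
(Subsections~\ref{ss:excision} and~\ref{ss:model}).
\item We compute $\rho_E$ for polarized data (Subsection~\ref{ss:polarized}).
\item We change the group and conclude by induction
(Subsections~\ref{ss:change} and~\ref{ss:smith}).
\end{enumerate}

\noindent{\it Order of choices.} In Stage~II we first choose the width
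$\epsilon$ of a tube, then a shrinking time $T$, and only then the size $n$ of
the Borel approximation. Generic perturbations of the approximation come last.
The error estimate relies on $\epsilon$ and $T$ being independent of $n$.

\subsection{Floer setup}\label{ss:setup}
A Liouville manifold $(M,\theta)$ is the completion of a compact Liouville
domain. Its components may have different dimensions, including zero. We write
$\omega=d\theta$, and $Z$ for the Liouville field. Hamiltonian fields are defined
by $\iota_{X_H}\omega=-dH$, so the flow $\psi_s$ of $H_s$ satisfies
\begin{equation}\label{eq:flow}
 \tfrac{d}{ds}\psi_s^*\theta=\psi_s^*d\bigl(\theta(X_{H_s})-H_s\bigr),
 \qquad \theta(X_{H_s})=ZH_s .
\end{equation}
We use this formula to carry primitives of $\theta$ along Lagrangian isotopies.

\begin{definition}[Triples]
A \emph{triple} $X=(M,L_0,L_1)$ consists of a Liouville manifold, two properly
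embedded Lagrangians with compact intersection, and compactly supported
functions $f_i$ on $L_i$ with $\theta|_{L_i}=df_i$. It is a \emph{$G$-triple} if
$G$ acts on $M$ preserving $\theta$, $L_i$ and $f_i$. In characteristic
different from two we also fix a real $G$-vector bundle $W\to M$, the background
bundle, and Pin structures on $TL_i\oplus W|_{L_i}$ whose isomorphism classes
are $G$-invariant.
\end{definition}

We write $HF(X)$ for the ungraded Floer homology $HF(L_0,L_1;\kk)$. We use the
following standard facts \cite{FHS,Seidel,Sikorav,WW}.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $HF(X)$ is unchanged by a compactly supported Hamiltonian
isotopy of either Lagrangian. It is also unchanged by replacing $(\theta,f_i)$
with $(\theta+dk,f_i+k)$, for $k$ compactly supported.
\item\label{H2} If $L_0\pitchfork L_1$, the area of a strip is the difference of
the actions $f_1-f_0$ at its ends. The subquotient of the Floer complex in an
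action window can be computed with any $J=(J_t)$ for which the strips between
generators in that window are regular.
\item\label{H3} A generic perturbation of $J$, supported in any given
neighborhood of $L_0\cap L_1$, makes all strips regular. The sign of a rigid
strip depends only on the data near its image.
\item\label{H4} (Monotonicity.) Consider a nonconstant holomorphic curve that is
proper in a small ball, passes through its center, and has boundary on at most
one Lagrangian. Its area has a positive lower bound that depends only on the
geometry in the ball.
\end{enumerate}

We shall use compatible almost complex structures that near infinity are merely
invariant under the Liouville flow, and products of these. In both cases the
manifold and the Lagrangians have bounded geometry, and the Lagrangians are a
definite distance apart outside a compact set. By \ref{H2} and \ref{H4} all
strips then lie in a compact set, and the proof uses the data only on a larger
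compact set. Beyond that set we may change $J$ to be of contact type without
changing the strips. Hence these structures compute $HF$. For the same reason, in
$M\times T^*B$ with $B$ closed, we may replace $L_1\times B$ by
$L_1\times\gr(df)$. Indeed, the Hamiltonian can be cut off slowly and far out in
$M$ without affecting generators or strips.

\begin{remark}[Primitives at infinity]
In \cite{SS,BLM} the $f_i$ are only locally constant at infinity. This is no more
general. On the end $[0,\infty)\times\Sigma$, with $Z=\partial_\tau$, choose an
invariant function $c$ on $\Sigma$ that equals the limiting value of $f_i$ near
each component of the Legendrian boundary of $L_i$. Apply to both Lagrangians the
time-one flow of $\beta(\tau)c$, where $\beta$ rises from $0$ to $1$ far out. By
\eqref{eq:flow} the primitives become compactly supported. By confinement, the
Floer complexes of the pair and of the fixed pair do not change.
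\end{remark}

\begin{lemma}[Transverse intersections]\label{lem:transverse}
If $G$ is finite, an arbitrarily small equivariant Hamiltonian isotopy supported
near $L_0\cap L_1$ makes the two Lagrangians transverse.
\end{lemma}
\begin{proof}
Let $x\in L_0\cap L_1$, and choose an invariant compatible complex structure on
$T_xM$. For generic $t$, the invariant Lagrangian subspace $e^{\ii t}T_xL_0$ is
transverse to both $T_xL_i$. So there is a $G_x$-equivariant cotangent chart in
which $L_0$ is the zero section and $L_1=\gr(dS)$, with $S$ invariant. Invariant
Morse functions are dense \cite{Was}, and transversality on a compact set is an
open condition. Perturb in finitely many orbits of charts, one after another.
\end{proof}

\subsection{Normal data and suspension}\label{ss:normal}

\begin{definition}[Normal data]
A \emph{normal datum} $\xi=(Y,\nu,\nu_0,\nu_1)$ for $G$ consists of a triple
$Y=(F,K_0,K_1)$ with trivial action, a symplectic $G$-vector bundle $\nu\to F$
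with $\nu^G=0$, and invariant Lagrangian subbundles $\nu_i\subset\nu|_{K_i}$. In
characteristic different from two, its orientation data are a $G$-bundle
$W\to F$ and invariant classes of Pin structures on
$TK_i\oplus\nu_i\oplus W$.

\emph{Equivalence} of normal data is generated by isomorphisms, by the changes
$(\theta,f_i)\mapsto(\theta+dk,f_i+k)$ of \ref{H1}, and by homotopies of $\nu_i$
through invariant Lagrangian subbundles that cover a compactly supported
Hamiltonian isotopy of $K_i$. Pin structures are carried along.
\end{definition}

A $G$-triple has a normal datum along any union $F$ of components of $M^G$. Here
$K_i=L_i\cap F$, and $\nu,\nu_i$ are the normal bundles of $F\subset M$ and
$K_i\subset L_i$.

\begin{definition}[Polarizations; compare \cite{AHM}]
A \emph{real polarization} of $\xi$ consists of an orthogonal $G$-bundle
$R\to F$, an equivariant symplectic isomorphism $\nu\cong R\otimes\C$, and
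homotopies through invariant Lagrangian subbundles from $\nu_0$ to $R|_{K_0}$ and
from $\nu_1$ to $\ii R|_{K_1}$. If $R$ is the product of $F$ with a
representation, we call $\xi$ \emph{trivial}. A \emph{stable real polarization}
is a real polarization of
\[
 \xi\oplus V=\bigl(Y,\ \nu\oplus(V\otimes\C),\ \nu_0\oplus V,\
 \nu_1\oplus\ii V\bigr)
\]
for some orthogonal representation $V$ with $V^G=0$.
\end{definition}

Fix an orientation of $V$ and stabilize the Pin structures by $V$. Transport
them along the homotopies, and identify $\ii R$ with $R$ by multiplication by
$-\sqrt{-1}$. This gives Pin structures on $TK_i\oplus R\oplus W$. We define
$HF(Y)$ with these structures and the background bundle $R\oplus W$. A
polarization passes to equivalent data, with the same $HF(Y)$. For $G=\Z_p$, the
hypothesis of \cite{BLM} says that some $\xi\oplus V$ is trivial, and the
induced structures there are the ones just described.

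\begin{lemma}[Suspension]\label{lem:suspension}
Let $G$ be a finite $p$-group, $\kk=\F_p$, and $V$ a representation with
$V^G=0$. For every $G$-triple $X$ there is a $G$-triple $X'$ with
$HF(X')\cong HF(X)$ and the following property. If $\xi$ is the normal datum of
$X$ along $M^G$, then the normal datum of $X'$ along some union of fixed
components is equivalent to $\xi\oplus V$.
\end{lemma}
\begin{proof}
By \ref{H1} we may assume that $f_1=0$. Let $S$ be the unit sphere of
$V\oplus\R$, and let $o=(0,1)$. Then
$X'=(M\times T^*S,\,L_0\times S,\,L_1\times T_o^*S)$ is a $G$-triple, and its
normal datum along $M^G\times\{o\}$ is $\xi\oplus V$. For a product almost
complex structure, the $T^*S$-component of any strip has area zero and is
constant. So the two Floer complexes agree.
\end{proof}

\subsection{The localized rank}\label{ss:rank}
Until the end of Subsection~\ref{ss:change}, $p$ is a prime, $\kk=\F_p$, and
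$E=\Z_p^r$. The group $E$ acts freely on $B_n=(S^{2n-1})^r$, $n\ge2$, by scalar
multiplication in each factor. For an $E$-triple $X$ put
\[
 X_{E,n}=\bigl((M\times T^*B_n)/E,\ (L_0\times B_n)/E,\ (L_1\times B_n)/E\bigr).
\]
This is a triple. For odd $p$ its Pin structures come from
Lemma~\ref{lem:descent}. Define
\begin{equation}\label{eq:rho}
 \rho_E(X)=\liminf_{n\to\infty}\frac{\dim HF(X_{E,n})}{(2n)^r}.
\end{equation}
For the trivial group this is $\dim HF(X)$. Equivariant changes of the kinds in
\ref{H1} do not affect $\rho_E$.

The lens space $S^{2n-1}/\Z_p$ has $\F_p$-homology of dimension $2n$. It also has
a Morse function with $2n$ critical points, obtained by perturbing the pullback
of a perfect Morse function on $\C P^{n-1}$.

\begin{lemma}[Enlarging the group]\label{lem:enlarge}
Every $(E\times\Z_p)$-triple satisfies $\rho_{E\times\Z_p}(X)\le\rho_E(X)$.
\end{lemma}
\begin{proof}
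We have $X_{E\times\Z_p,n}=(X_{E,n})_{\Z_p,n}$. So it is enough to show that
every $\Z_p$-triple satisfies
\[
 \dim HF(X_{\Z_p,n})\le 2n\dim HF(X).
\]
Make $L_0\pitchfork L_1$ by Lemma~\ref{lem:transverse}. Choose a Morse function
$f$ on the lens space with $2n$ critical points and distinct critical values.
Replace the second Lagrangian by $(L_1\times\gr(df))/\Z_p$. After $f$ is
multiplied by a large constant, the generators over different critical points
lie in disjoint action windows.

Choose $J$ so that the projection to $T^*(S^{2n-1}/\Z_p)$ is holomorphic, and so
that $J$ is regular for $X$ on the fiber over each critical point. This is
possible because $\Z_p$ acts freely on the sphere. A strip between two generators
in one window projects to a strip of area zero, so it lies in a fiber. It is
regular in the total space, because the constant strip in the base has an
invertible linearized operator. By \ref{H2}, the Floer complex has a filtration
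with $2n$ quotients, each with homology $HF(X)$.
\end{proof}

\subsection{Excision}\label{ss:excision}

\begin{lemma}[Excision]\label{lem:excision}
Let $X$ be an $E$-triple, and let $U\subset M$ be an invariant compact domain
along whose boundary $Z$ points outward. Suppose that $f_0$ and $f_1$ vanish
near $\partial U$, that $L_0\cap L_1\cap\partial U=\emptyset$, and that
$(L_0\cap L_1)^E\subset U$. Let $X'$ be the completion of
$(U,L_0\cap U,L_1\cap U)$. Then $\rho_E(X)=\rho_E(X')$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transverse} we may assume that $L_0\pitchfork L_1$. Let $m$ be
the number of intersection points. We call a point \emph{inner} if it lies in $U$
and \emph{outer} otherwise.

\emph{Step 1: a barrier.} Let $\phi^t$ be the Liouville flow. Choose a collar
$\mathcal C=\phi^{[-2a,0]}(\partial U)$ on which the $f_i$ vanish and the $L_i$
are disjoint, and put $\Sigma'=\phi^{-a}(\partial U)$. Fix an invariant
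compatible $J_M$. By \ref{H4} there is $\delta>0$ such that a nonconstant
$J_M$-holomorphic curve through a point of $\Sigma'$, proper in the interior of
$\mathcal C$ and with boundary on $L_0\cup L_1$, has area at least $\delta$.

\emph{Step 2: shrinking.} Let $\wh L_i$ be the completion of $L_i\cap U$. Replace
$L_i\cap U$ by $\phi^{-T}(\wh L_i)\cap U$, with primitive
$e^{-T}f_i\circ\phi^T$. As $T$ grows from $0$, this is the isotopy generated by
$e^{-T}\tilde f_i\circ\phi^T$, where $\tilde f_i$ is an invariant extension of
$f_i|_{L_i\cap U}$ supported in the interior of $U$. It changes neither
$\rho_E(X)$ nor $\rho_E(X')$. The Lagrangians do not change in $\mathcal C$ or
outside $U$. Fix $T$ so large that all inner intersection points have action in
$(-\delta/4,\delta/4)$.

\emph{Step 3: the generators.} Now fix $n$. The Lagrangians of $X_{E,n}$ meet in
one copy of $B_n/E_x$ for each orbit $Ex\subset L_0\cap L_1$. Choose a Morse
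function $g_x$ on $B_n/E_x$. If $x$ is outer, then $E_x$ has rank $s<r$, and it
projects isomorphically onto some $s$ of the factors of $E$. So $B_n/E_x$ is an
iterated sphere bundle over a product of $s$ lens spaces. We may then take $g_x$
with $2^{r-s}(2n)^s\le2^rn^{r-1}$ critical points.

Let $\beta_x$ be an $E_x$-invariant bump function equal to $1$ near $x$, with
small support. Perturb the second Lagrangian by a small multiple of
$\sum\beta_xg_x$, cut off in the cotangent fibers. The intersections become
transverse and correspond to the critical points of the $g_x$. There are at most
$m2^rn^{r-1}$ outer generators. All inner generators have action in
$I=(-\delta/3,\delta/3)$.

\emph{Step 4: the strips.} Start from the product of $J_M$ with an invariant
structure on $T^*B_n$, and make it regular by a perturbation near the generators.
Do the same for $X'_{E,n}$, with identical choices over $U$. Any strip lifts to
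$M\times T^*B_n$, and over $\mathcal C$ its projection to $M$ is
$J_M$-holomorphic. This projection is nonconstant on each component of the
preimage of the interior of $\mathcal C$, because the ends of the strip lie
outside $\mathcal C$. Hence a strip of area less than $\delta$ does not meet
$\Sigma'$. The same holds for $X'_{E,n}$.

It follows that the subquotient of $CF(X_{E,n})$ in the window $I$ is the direct
sum of its inner and outer parts, and that the inner part is $CF(X'_{E,n})$.
Every remaining generator is outer. Therefore
\[
 \bigl|\dim HF(X_{E,n})-\dim HF(X'_{E,n})\bigr|\le m2^rn^{r-1}.
\]
Divide by $(2n)^r$ and let $n\to\infty$.
\end{proof}

\subsection{The normal model}\label{ss:model}
Let $\Gamma\supset E$ be a finite abelian group. We say that $\Gamma$ \emph{acts}
on a normal datum for $E$ if the action of $E$ extends to an action of $\Gamma$
on $Y,\nu,\nu_i,W$ that preserves the classes of the Pin structures. The group
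$\Gamma$ may move points of $F$.

\begin{proposition}[Locality and realization]\label{prop:local}\leavevmode
\begin{enumerate}
\item If two $E$-triples have equivalent normal data along their fixed loci, then
they have the same $\rho_E$.
\item If $\Gamma$ acts on a normal datum $\xi$ for $E$, then there is a
$\Gamma$-triple whose normal datum along its $E$-fixed locus is
$\Gamma$-equivariantly equivalent to $\xi$.
\end{enumerate}
\end{proposition}

We may therefore write $\rho_E(\xi)$. Taking disjoint unions in \eqref{eq:rho}
gives
\begin{equation}\label{eq:super}
 \rho_E(\xi\sqcup\xi')\ge\rho_E(\xi)+\rho_E(\xi').
\end{equation}

To prove the proposition we build a model from $\xi$. By
Lemma~\ref{lem:transverse} we may assume that $K_0\pitchfork K_1$. All choices in
the construction are $\Gamma$-invariant.

\subsubsection{The tube}
Extend the primitive on $K_i$ to a compactly supported function $h_i$ on $F$.
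Choose a Liouville domain with completion $F$ whose interior contains
$K_0\cap K_1$ and the supports of the $h_i$. Let
$\varphi\colon F\to[0,\infty)$ be a proper function that vanishes on this domain
and has $Z\varphi>0$ outside it.

Choose a compatible Hermitian structure on $\nu$. Choose also a unitary
connection $\nabla$ for which $\nu_i$ is parallel along $K_i$, for both $i$. It
exists because $K_0\pitchfork K_1$: complexify an orthogonal connection on each
$\nu_i$, extend the two connections over $F$, and average. On the total space of
$\pi\colon\nu\to F$, with fiber variable $w$, set
\[
 \lambda_i=\pi^*(\theta-dh_i)+\tfrac12\omega_\nu(w,\nabla w),\qquad
 \lambda_s=(1-s)\lambda_0+s\lambda_1,\qquad h=\pi^*(h_0-h_1).
\]
Then $\lambda_i$ vanishes on the total space of $\nu_i$, and
$\partial_s\lambda_s=dh$. The form $\omega=d\lambda_s$ is symplectic near the
zero section, and the horizontal and vertical spaces are $\omega$-orthogonal.
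Hence the vertical part of the Liouville field $Z_s$ of $\lambda_s$ is $w/2$. In
particular
\begin{equation}\label{eq:homogeneous}
 Z_sP=P\quad\text{for every parallel fiberwise quadratic form $P$.}
\end{equation}
Along the zero section, $Z_s$ is the Liouville field of $\lambda_s|_F$.

Write $\varphi$ also for $\pi^*\varphi$, and put
\[
 U=\{\varphi+|w|^2/\epsilon\le1\},\qquad\Sigma=\partial U .
\]
On $\Sigma$, the derivative of $\varphi+|w|^2/\epsilon$ along $Z_s$ is
$Z_s\varphi+1-\varphi$. For small $\epsilon$ this is uniformly close to
$\pi^*(Z\varphi+1-\varphi)$, which is positive on $\{\varphi\le1\}$. So each
$(U,\lambda_s)$ is a Liouville domain. Let $\wh U_s$ be its completion and
$\phi_s^t$ its Liouville flow. The $E$-fixed locus of $\wh U_s$ is $F$, with
normal bundle $\nu$. The Lagrangian $\nu_i\cap U$ completes to a Lagrangian
$\wh\nu_i\subset\wh U_i$ on which $\lambda_i$ vanishes.

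\subsubsection{Comparing the completions}
The Lagrangians $\wh\nu_0$ and $\wh\nu_1$ lie in different completions, which we
now identify. Gray's theorem gives an equivariant isotopy $g_s$ of $\Sigma$ with
$g_s^*(\lambda_s|_\Sigma)=e^{a_s}\lambda_0|_\Sigma$. Near $\Sigma\cap F$ we have
$h=0$, so $g_s=\id$ and $a_s=0$ there. The open embeddings
\[
 j_s\colon\R\times\Sigma\to\wh U_s,\qquad
 j_s(\tau,y)=\phi_s^{\tau-a_s(y)}(g_s(y)),
\]
satisfy $j_s^*\lambda_s=e^\tau\lambda_0|_\Sigma$. Where $j_s$ takes values in
$U$, differentiate this identity in $s$. We find that
$v_s=(\partial_sj_s)\circ j_s^{-1}$ is the Hamiltonian field of
\begin{equation}\label{eq:H}
 H_s=h+\lambda_s(v_s).
\end{equation}
On $F\cap\{\varphi>0\}$ the fields $Z_s$ are independent of $s$ and $h=0$. Thus
\begin{equation}\label{eq:Hzero}
 v_s=0\quad\text{and}\quad H_s=0\qquad\text{on }F\cap\{\varphi>0\}.
\end{equation}

Choose $\tau_0>\max|a_s|+2$, so that $j_s$ maps $\{\tau\le-\tau_0\}$ into $U$.
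Multiply $H_s$ by a function of $\tau\circ j_s^{-1}$ that is $0$ for
$\tau\le-\tau_0-2$ and $1$ for $\tau\ge-\tau_0-1$, and extend it by zero. On the
domain bounded by $j_0(\{-\tau_0\}\times\Sigma)$, the resulting flow agrees with
$j_sj_0^{-1}$ near the boundary. Extending it by $j_sj_0^{-1}$ gives equivariant
symplectomorphisms
\[
 \Psi_s\colon\wh U_0\to\wh U_s,\qquad \Psi_s^*\lambda_s=\lambda_0+dk_s .
\]
By \eqref{eq:flow} and \eqref{eq:H}, $k_s$ vanishes where $\tau\ge-\tau_0-1$. By
\eqref{eq:Hzero}, $\Psi_s|_F$ is a Hamiltonian isotopy supported in
$\{\varphi=0\}$.

\subsubsection{The model triple}
The Lagrangians $\wh\nu_0$ and $\Psi_1^{-1}(\wh\nu_1)$ in $\wh U_0$ have
primitives $0$ and $-k_1$. For $\tau\ge-2$ they are cones on Legendrians
$\Lambda_0,\Lambda_1\subset\Sigma$. These may meet, but not in $F$. Choose a
function $b$ on $\Sigma$ that is $1$ near $\Lambda_0\cap\Lambda_1$ and $0$ near
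$\Sigma\cap F$. Move the second Lagrangian for a small time $t$ by the
Hamiltonian $e^\tau b$, cut off to zero between $\tau=-1$ and $\tau=-2$.

Any remaining intersection of the Legendrians comes from a Reeb chord of length
$t$. In a neighborhood $J^1\Lambda_0$, the lengths of short chords are, up to
sign, critical values of the Reeb coordinate restricted to $\Lambda_1$. So by
Sard's theorem the Legendrians are disjoint for almost every small $t$. Call the
resulting $\Gamma$-triple $N_\epsilon$.

Near $F\cap U$, the germs $\Psi_s^{-1}(\nu_1)$ give a $\Gamma$-equivariant
equivalence from $\xi$ to the normal datum of $N_\epsilon$. It is enough to give
the homotopy of subbundles there, since the whole datum retracts onto
$\{\varphi\le1\}$. The manifold $\wh U_0$ and both Lagrangians retract onto their
$E$-fixed parts, so the orientation data extend to $N_\epsilon$. This proves
Proposition~\ref{prop:local}(2).

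\subsubsection{Embedding the model}

\begin{lemma}[Comparison with the model]\label{lem:embed}
Let $X$ be an $E$-triple whose normal datum differs from $\xi$ only by homotopies
of the $\nu_i$ over the given $K_i$. Then $\rho_E(X)=\rho_E(N_\epsilon)$ for all
small $\epsilon$.
\end{lemma}
\begin{proof}
All choices in this proof are $E$-invariant.

\emph{Step 1: straightening.} The symplectic neighborhood theorem identifies a
neighborhood of $F\cap\{\varphi\le4\}$ in $M$ with one in $(\nu,\omega)$. The
velocity of a path of Lagrangian subbundles is a quadratic form on each of them.
Extend these forms to fiberwise quadratic Hamiltonians on $\nu$, and cut them
off. Their flow fixes $F$ and realizes the given homotopy over
$\{\varphi\le3\}$. So we may assume that $L_i$ is tangent to $\nu_i$ along
$K_i\cap\{\varphi\le3\}$.

Near that set, in a Weinstein neighborhood of $\nu_i$, we then have
$L_i=\gr(dS_i)$ with $S_i$ and $dS_i$ zero on $K_i$. The flow of a cutoff of
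$\pm S_i$ fixes $F$ and carries $L_i$ to $\nu_i$ near $K_i\cap\{\varphi\le2\}$.
All Hamiltonians used so far vanish on $F$, so $Y$ has not changed. We obtain a
thin disc bundle $\mathcal U$ over $\{\varphi<2\}$ with
$L_i\cap\mathcal U=\nu_i\cap\mathcal U$. Take $\epsilon$ so small that
$U\subset\mathcal U$.

\emph{Step 2: extending the Liouville forms.} The submanifolds $L_i$ and $F$ meet
cleanly, and $f_i=h_i$ on their intersection. So there is a compactly supported
function $\tilde h_i$ on $M$ that extends both $f_i$ and $h_i$. The closed form
$\lambda_i-(\theta-d\tilde h_i)$ on $\mathcal U$ vanishes on $F$ and on $\nu_i$.
Radial integration gives a primitive $\ell_i$ that also vanishes on both. Let
$\beta$ be a cutoff supported in $\mathcal U$ and equal to $1$ near $U$. Then
\[
 \lambda_i=\theta-d\tilde h_i+d(\beta\ell_i)
\]
extends $\lambda_i|_U$ to $M$. It vanishes on $L_i$ and restricts to
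$\theta-dh_i$ on $F$. Extend $\lambda_s$ by linear interpolation, and extend
$h|_U$ as $\tilde h_0-\tilde h_1+\beta(\ell_1-\ell_0)$, so that
$\partial_s\lambda_s=dh$ on $M$. The Liouville flow of $\lambda_s$ is complete
and embeds $\wh U_s$ in $M$. Since $L_i$ is invariant under the flow of
$\lambda_i$, we have $L_i\cap\wh U_i=\wh\nu_i$.

\emph{Step 3: the isotopy.} Regard $j_s$ as a map to $M$. Then \eqref{eq:H} and
\eqref{eq:Hzero} hold on its whole image. Cut off $H_s$ as before, and also
between $\tau=1$ and $\tau=2$. This gives a compactly supported Hamiltonian
isotopy $\psi_s$ of $M$ that agrees with $\Psi_s$ near $U$. Equip $M$ with
$\lambda_0$. Near $U$ the pair $(L_0,\psi_1^{-1}(L_1))$ agrees with
$(\wh\nu_0,\Psi_1^{-1}(\wh\nu_1))$, primitives included. Finally apply the small
push by $e^\tau b$, cut off just outside $U$.

The part of the new triple in $U$ completes to $N_\epsilon$. By
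\eqref{eq:Hzero}, $\psi_s$ is the identity on $F\cap\{\varphi>0\}$, and the push
is the identity near $F$. So all fixed intersection points lie in $U$, and
Lemma~\ref{lem:excision} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}(1)]
A compactly supported function on the fixed locus extends to an invariant
compactly supported function on the ambient manifold. So changes of the kinds in
\ref{H1} make the two fixed triples equal and transverse. Now apply
Lemma~\ref{lem:embed} to both triples, with the same $N_\epsilon$.
\end{proof}

\subsection{Polarized normal data}\label{ss:polarized}

\begin{proposition}[The localized rank of polarized data]\label{prop:polarized}
If a normal datum $\xi$ for $E$ has a real polarization, then
$\rho_E(\xi)=\dim HF(Y)$.
\end{proposition}
\begin{proof}
We may assume that $\xi=(Y,R\otimes\C,R,\ii R)$ and $K_0\pitchfork K_1$. Build
the tube with $\Gamma=E$ and with the complexification of an invariant orthogonal
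connection on $R$. For $w=x+\ii y$ put
\[
 Q(w)=|x|^2-|y|^2+2\ii\langle x,y\rangle,\qquad \sigma=\re Q/|w|^2 .
\]
By \eqref{eq:homogeneous}, $Q$ and $|w|^2$ extend homogeneously to every
$\wh U_s$, and $\sigma$ is defined on $\wh U_s\setminus F$. Away from $F$ we have
$\sigma=1$ on $\wh\nu_0$ and $\sigma=-1$ on $\wh\nu_1$.

\emph{Step 1: a model adapted to $Q$.} Precompose $\Psi_s$ with a small
equivariant Hamiltonian isotopy supported in the interior of $U$, so that
$K_1'=\Psi_1^{-1}(K_1)$ is transverse to $K_0$. The functions $Q\circ\Psi_s$ and
$|w|^2\circ\Psi_s$ on $\wh U_0$ vanish to second order along $F$, and the second
is nondegenerate in the normal directions. Both are homogeneous outside a compact
set. Hence $\sigma_s=\sigma\circ\Psi_s$ satisfies $|\partial_s\sigma_s|\le c$ on
$\wh U_0\setminus F$, for some constant $c>0$.

The flow $(x,y)\mapsto(e^tx,e^{-t}y)$ is generated by a constant multiple $P$ of
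$\im Q$, and it satisfies $X_P\sigma=2(1-\sigma^2)$. By homogeneity this identity
holds on all of $\wh U_s\setminus F$. Let $\eta_s$ be the flow on $\wh U_0$ of
the time-dependent Hamiltonian $cP\circ\Psi_s$. It is equivariant, it fixes $F$
pointwise, and by \eqref{eq:flow} it changes $\lambda_0$ by the differential of a
compactly supported function. Along its trajectories,
\[
 \tfrac{d}{ds}\sigma_s\ge2c(1-\sigma_s^2)-c,
\]
which is positive when $\sigma_s=-\frac12$. So a trajectory with
$\sigma_s=-1$ at time $s$ had $\sigma_0<-\frac12$ at time $0$. Put
$\Phi_s=\Psi_s\eta_s$. We have shown that
\begin{equation}\label{eq:cone}
 \Phi_s^{-1}\{\sigma=-1\}\subset\{\sigma<-\tfrac12\}\qquad(0\le s\le1).
\end{equation}
Let $N=(\wh U_0,L_0,L_1)$, where $L_0=\wh\nu_0$ and
$L_1=\Phi_1^{-1}(\wh\nu_1)$. By \eqref{eq:cone}, $L_0\cap L_1=K_0\cap K_1'$, and
the normal bundle $\nu_1'$ of $K_1'$ in $L_1$ is a graph over $\ii R$. So $N$ is
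a transverse $E$-triple. As for $N_\epsilon$, its normal datum is equivalent to
$\xi$. On $L_0$ we have $Q=|w|^2$, and on $L_1$ we have $\re Q\le0$.

\emph{Step 2: the almost complex structure.} On $U$, take $\sqrt{-1}$ on the
vertical spaces and any invariant compatible structure on the horizontal spaces.
Then $Q$ is holomorphic. For a compatible $J$, holomorphicity of $Q$ is the
condition $JX_{\re Q}=X_{\im Q}$. This condition is invariant under the Liouville
flow. It is also preserved when one interpolates the metrics of two such
structures and takes the polar decomposition. So we can extend $J|_\Sigma$ by the
Liouville flow and interpolate in a collar of $\Sigma$. The result is an
$E$-invariant $J$ on $\wh U_0$, Liouville invariant at infinity, for which $Q$ is
holomorphic. By \ref{H3}, an invariant $t$-dependent perturbation of its
horizontal part near $K_0\cap K_1'$ makes $J|_F$ regular for the fixed pair.

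\emph{Step 3: all strips are fixed and regular.} We use the following
observation. Let $v$ be a holomorphic function on $\R\times[0,1]$ that tends to
$0$ at both ends, with $v\ge0$ on $\R\times\{0\}$ and $\re v\le0$ on
$\R\times\{1\}$. Then $v=0$ on $\R\times\{0\}$. Indeed, the boundary values miss
the two unbounded quadrants $\{\re z>0,\ \im z\ne0\}$, so the image misses them
too. By the open mapping theorem, $\re v\le0$ everywhere.

Let $u$ be a strip. Applying the observation to $Q\circ u$ gives
$u(\R\times\{0\})\subset F$. For $e\in E$, the strips $u$ and $e\circ u$ then
agree on $\R\times\{0\}$, and hence agree there to infinite order. By unique
continuation they are equal. So $u$ lies in $F$.

The linearized operator at $u$ splits as $D^T\oplus D^\perp$, and $D^T$ is
surjective. Let $D^\perp w=0$, and put $u_\delta=\exp_u(\delta w)$. Locally
$\bar\partial_Ju_\delta=O(\delta^2)$, and $dQ=O(\delta)$ along $u_\delta$. Hence
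$\bar\partial(Q\circ u_\delta)=O(\delta^3)$. Since
$Q\circ u_\delta=\delta^2Q(w)+O(\delta^3)$, the function $Q(w)$ is holomorphic.
By the observation, $w=0$ on $\R\times\{0\}$, so $w=0$.

Trivialize $u^*R$ and contract the graph $\nu_1'$ to $\ii R$. This deforms
$D^\perp$, through Fredholm operators, to $\partial_s+\ii\partial_t$ with constant
transverse boundary conditions. So $D^\perp$ has index zero and is invertible.
Thus $J$ is regular, and $N$ has the same generators and rigid strips as its fixed
pair. For odd $p$ the signs agree by Lemma~\ref{lem:signs}. Hence
$HF(N)\cong HF(Y)$.

\emph{Step 4: the Borel approximations.} Choose a Morse function on $B_n/E$ and
a regular almost complex structure on $T^*(B_n/E)$, and lift them to $T^*B_n$.
The product with $J$ is invariant and regular. So $CF(N_{E,n})$ is the complex of
$E$-coinvariants of $CF(N)\otimes CF(B_n,B_n)$. The group fixes every generator
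of $CF(N)$; for odd $p$ it cannot act on one by a sign. Therefore
\[
 HF(N_{E,n})\cong HF(Y)\otimes H_*(B_n/E;\F_p),
\]
which has dimension $(2n)^r\dim HF(Y)$.
\end{proof}

\subsection{Changing the group}\label{ss:change}

\begin{lemma}[A natural circle action]\label{lem:circle}
Let $p$ be odd, let $C=\langle z\rangle$ have order $p$, and put
$\zeta=e^{2\pi\sqrt{-1}/p}$. Every real representation of $C$ carries a circle
action $\kappa$ with $\kappa(\zeta)=z$. It preserves all $C$-invariant subspaces
and bilinear forms, commutes with all $C$-equivariant linear maps, and is trivial
on $C$-invariant vectors.
\end{lemma}
\begin{proof}
For $|j|<p/2$, let $e_j\in\C[C]$ be the primitive idempotent with
$ze_j=\zeta^je_j$. Put $\kappa(t)=\sum_{|j|<p/2}t^je_j$. This is a homomorphism
with $\kappa(\zeta)=z$. It takes values in $\R[C]$, because $\bar e_j=e_{-j}$.
The automorphism $z\mapsto z^{-1}$ of $\R[C]$ sends $\kappa(t)$ to
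$\kappa(t)^{-1}$, so invariant bilinear forms are preserved. The remaining
claims hold because $\kappa(t)$ is an element of $\R[C]$ with augmentation $1$.
\end{proof}

\begin{proposition}[Abelian $p$-groups]\label{prop:induction}
Let $A$ be a finite abelian $p$-group, with $A=1$ if $p=2$. Let $G=E\times A$,
and let $X$ be a $G$-triple. Suppose that the normal data of distinct components
$F_1,\dots,F_m$ of $M^G$ have real polarizations, and let $Y_j$ be the fixed
triple in $F_j$. Then
\[
 \rho_E(X)\ge\sum_{j}\dim HF(Y_j).
\]
\end{proposition}
\begin{proof}
We use induction on $|A|$, for all $E$ at once. For $A=1$ the claim follows from
\eqref{eq:super} and Proposition~\ref{prop:polarized}, since the other components
contribute nonnegative terms.

Let $A\ne1$, and choose a subgroup $C=\langle z\rangle\subset A$ of order $p$.
Because $A$ is abelian, there is a character $\chi\colon A\to S^1$ with
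$\chi(z)=\zeta$. Put
\[
 E'=E\times C,\qquad G'=E'\times A/C .
\]
Consider a real $G$-vector bundle over a base on which $C$ acts trivially. With
$\kappa$ acting fiberwise, the formula
\begin{equation}\label{eq:twist}
 a*v=a\,\kappa(\chi(a))^{-1}v,\qquad a\in A,
\end{equation}
defines an action of $A$ in which $C$ acts trivially. It commutes with the
original action of $E'$. So the bundle becomes a $G'$-bundle, and the action on
the base is the old one, through $G'/C=G/C$. By Lemma~\ref{lem:circle}, every
$G$-invariant subbundle, bilinear form or bundle map is also $G'$-invariant.

Apply this to the normal datum $\xi$ of $X$ along $M^{E'}$. The bundle
automorphisms $\kappa(t)$ are isotopic to the identity, so the classes of the Pin
structures remain invariant. Thus $G'$ acts on $\xi$. By
Proposition~\ref{prop:local}, there is a $G'$-triple $N$ whose normal datum along
its $E'$-fixed locus is $G'$-equivariantly equivalent to $\xi$, and
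$\rho_{E'}(N)=\rho_{E'}(X)$.

The $G'$-fixed locus in $M^{E'}$ is $M^G$. The normal bundle of $M^G$ is the sum
of its normal bundle in $M^{E'}$ and the restriction of the normal bundle of
$M^{E'}$, and likewise for the Lagrangians. So the normal datum of $N$ along its
$G'$-fixed locus is equivalent to that of $X$ along $M^G$, with the action
changed by \eqref{eq:twist}. The given real polarizations are still polarizations
for the changed action, and they induce the same Pin structures on the $Y_j$.
Lemma~\ref{lem:enlarge} and the induction hypothesis for $A/C$ now give
\[
 \rho_E(X)\ge\rho_{E'}(X)=\rho_{E'}(N)\ge\sum_j\dim HF(Y_j).\qedhere
\]
\end{proof}

\subsection{The Smith inequality}\label{ss:smith}

\begin{theorem}[Smith inequality for admissible groups]\label{thm:positive}
Let $(G,\kk)$ be admissible and let $X$ be a $G$-triple. Let $Y_1,\dots,Y_m$ be
the fixed triples in distinct components of $M^G$ whose normal data have stable
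real polarizations. Then $\dim HF(X;\kk)\ge\sum_j\dim HF(Y_j;\kk)$.
\end{theorem}
\begin{proof}
We may take $\kk$ to be a prime field. By passing to a direct sum, we may use one
stabilizing representation $V$ for all the components.

Suppose first that $p>0$ and $G$ is finite. By Lemma~\ref{lem:suspension} we may
assume that $V=0$. For odd $p$, apply Proposition~\ref{prop:induction} with $E=1$
and $A=G$. For $p=2$, Lemma~\ref{lem:enlarge} gives $\dim HF(X)\ge\rho_G(X)$, and
we apply the proposition with $E=G$ and $A=1$.

Next let $p$ be odd and $G=\mathbb T\times A$, with $\mathbb T$ a torus. The
finite subgroups $G_l=\mathbb T[p^l]\times A$ increase with $l$, and their union
is dense. Only finitely many isotropy groups occur in $M$ and in $V$, and for
large $l$ none of the proper ones contains $G_l$. Then $M^{G_l}=M^G$ and
$V^{G_l}=0$, so the finite case applies to $G_l$.

Finally let $p=0$ and $G=\mathbb T$. Each proper isotropy group lies in the
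kernel of a nontrivial character. So for every large prime $q$, the subgroup
$\mathbb T[q]$ has the same fixed points in $M$ and in $V$ as $\mathbb T$. The
inequality therefore holds over $\F_q$. All the Floer complexes involved are
finitely generated and free over $\Z$. For large $q$, their homologies over
$\F_q$ and over $\mathbb Q$ have equal dimensions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isolated}]
Let $x\in L_0\cap L_1$ be isolated in $M^G$. Put $R=T_xL_0$, and use an invariant
compatible complex structure to write $T_xM=R\otimes\C$. For generic $t$, the
subspace $e^{\ii t}T_xL_1$ is transverse to $R$. It is then the graph of an
equivariant symmetric map $\ii R\to R$, which we can scale to zero. So $\{x\}$
has a real polarization. Its Floer homology is $\kk$.
\end{proof}

\section{Counterexamples for all other groups}\label{sec:counter}

We first construct a displaceable pair from any unitary representation of
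dimension at least two. Suitable representations then deal with nonabelian
groups, and with the remaining abelian groups in characteristic two. A cotangent
bundle deals with the last case.

\subsection{The moment Lagrangian}
Let $V$ be a Hermitian space of complex dimension $d\ge2$, with the Liouville
form $\alpha(x)=\frac12\im\langle x,dx\rangle$. Define
$\mu\colon V\to\mathfrak{su}(V)^*$ by
$\mu(x)(\eta)=\frac12\im\langle x,\eta x\rangle$. Trivialize $T^*SU(V)$ by left
translation, and set
\[
 M=T^*SU(V)\times V\times V\ni(g,\gamma,x,y),\qquad
 \theta=\gamma(g^{-1}dg)+\alpha(x)-\alpha(y).
\]
This is a Liouville manifold. Put
\[
 L_0=\{(g,0,x,x)\},\qquad L_1=\{(g,\mu(x),x,gx)\}.
\]
The group $U(V)$ acts by conjugation on $T^*SU(V)$ and diagonally on
$V\times V$. It preserves $\theta$, $L_0$ and $L_1$.

\begin{lemma}[A displaceable pair]\label{lem:moment}
$X_V=(M,L_0,L_1)$ is a $U(V)$-triple with spin Lagrangians. A compactly supported
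Hamiltonian isotopy displaces $L_0$ from $L_1$. In particular
$HF(X_V;\kk)=0$ for every $\kk$.
\end{lemma}
\begin{proof}
Each $L_i$ is a properly embedded copy of $SU(V)\times V$, of half the dimension
of $M$. It is parallelizable and simply connected, so it has a unique spin
structure. Clearly $\theta|_{L_0}=0$. On $L_1$, write $\eta=g^{-1}\dot g$. Then
$\dot y=g(\dot x+\eta x)$, so $\theta$ takes the value
\[
 \mu(x)(\eta)+\tfrac12\im\langle x,\dot x\rangle
 -\tfrac12\im\langle x,\dot x+\eta x\rangle=0 .
\]
If $x\ne0$, then since $d\ge2$ there is $\eta\in\mathfrak{su}(V)$ with
$\eta x=\ii x$. Hence $\mu^{-1}(0)=\{0\}$, and
\begin{equation}\label{eq:zerolevel}
 L_1\cap\{\gamma=0\}=SU(V)\times\{(0,0)\}.
\end{equation}
So $L_0\cap L_1$ is compact, and $X_V$ is a triple with $f_0=f_1=0$.

Choose a compactly supported Hamiltonian on $V\times V$ whose flow moves the
diagonal $\Delta$ to a Lagrangian $\Delta'$ that misses the origin. Multiply it
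by a cutoff in $\gamma$ equal to $1$ near $\gamma=0$. The flow carries $L_0$ to
$SU(V)\times\Delta'$, which is disjoint from $L_1$ by \eqref{eq:zerolevel}.
\end{proof}

At a point $(g,0,0,0)$ the tangent spaces of the Lagrangians are
\begin{equation}\label{eq:tangent}
 TL_0=\mathfrak{su}(V)\oplus\Delta,\qquad TL_1=\mathfrak{su}(V)\oplus\gr(g).
\end{equation}
To prove that a normal datum is trivial, it is enough to deform $\nu_0$ and
$\nu_1$ to the same constant invariant subspace $R$. The path $e^{\ii t}R$ then
continues to $\ii R$.

\subsection{Nonabelian groups}

\begin{proposition}\label{prop:nonabelian}
Let $V$ be an irreducible unitary representation of $G$ of dimension $d\ge2$.
Then the fixed locus of $X_V$ consists of $d$ points, all in $L_0\cap L_1$. Its
normal datum is trivial, and $HF(L_0^G,L_1^G;\kk)=\kk^d$.
\end{proposition}
\begin{proof}
By Schur's lemma, $V^G=0$ and $\mathfrak{su}(V)^G=0$, and $SU(V)^G$ consists of
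the $d$ scalar matrices. Left translation identifies the tangent representations
at these points. For a scalar $g$, the invariant Lagrangians $\gr(e^{\ii t})$
connect $\gr(g)$ to $\Delta$. Now use \eqref{eq:tangent}.
\end{proof}

\subsection{Characteristic two}

\begin{proposition}\label{prop:two}
Let $\chi$ be a character of $G$ with $\chi^2\ne1$, and let
$V=\chi\oplus\bar\chi$. Then the normal datum of $X_V$ along $M^G$ is trivial. If
$\kk$ has characteristic two, then $HF(L_0^G,L_1^G;\kk)=\kk^2$.
\end{proposition}
\begin{proof}
The centralizer of $G$ in $SU(2)$ is the diagonal circle $S^1$, and $V^G=0$. So
$M^G=T^*S^1$, and both fixed Lagrangians are the zero section. In characteristic
two their Floer homology is $H_*(S^1;\kk)$.

Let $\mathfrak m\subset\mathfrak{su}(2)$ be the off-diagonal part. The normal
bundle is trivial, with fiber
$\mathfrak m\oplus\mathfrak m^*\oplus V\oplus V$. By \eqref{eq:tangent}, it
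remains to contract the loop $g\mapsto\gr(g)$, $g\in S^1$, to $\Delta$ through
invariant Lagrangians. On $V\oplus V$ use the coordinates
\[
 a=(x_1,\bar y_2),\qquad b=(y_1,\bar x_2).
\]
The group acts on both by the scalar $\chi$, and the symplectic form is
$d\alpha(a)-d\alpha(b)$. So $\{b=ua\}$ is an invariant Lagrangian for every
$u\in U(2)$. For $g=\operatorname{diag}(z,\bar z)$, the equations $y=gx$ read
$y_1=zx_1$ and $\bar x_2=\bar z\bar y_2$, that is, $b=ga$. Our loop is therefore
the loop $u=g$, which contracts to the identity in $SU(2)$.
\end{proof}

\begin{remark}
This example exists for $G=S^1$ and for $G=\Z_p$ with $p$ odd, and it is
consistent with Theorem~\ref{thm:A}. The spin structure of $L_1$ corresponds to
trivializing $\gr(g)$ by $x$. The contraction trivializes it by
$a=(x_1,z\bar x_2)$. The two differ by the generator of $\pi_1SO(4)$. So the
induced spin structures on $L_0^G$ and $L_1^G$ are different, and their Floer
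homology vanishes in every characteristic other than two.
\end{remark}

\subsection{Other primes in the group of components}

\begin{proposition}\label{prop:coprime}
Let $q$ be a prime such that $2q$ is invertible in $\kk$. There is a
$\Z_q$-triple with closed spin Lagrangians and trivial normal datum such that
$HF(L_0,L_1;\kk)=0$ and the fixed pair has nonzero Floer homology.
\end{proposition}
\begin{proof}
Let $C\subset SO(2)$ be cyclic of order $q$, and let
$D\subset O(2)\subset SO(3)$ be a dihedral group of order $2q$ containing it. Let
$C$ act from the left on the orientable three-manifold $S=SO(3)/D$. Let
$\ell\in H^1(S;\Z_2)$ be the class of the double cover $SO(3)/C$. Take $M=T^*S$
and $L_0=L_1=S$, with two spin structures that differ by $\ell$. Their classes
are invariant, because $C$ acts through the connected group $SO(3)$.

Then $HF(L_0,L_1;\kk)=H_*(S;\kk_\ell)$, where $\kk_\ell$ is the sign local system
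of $\ell$. Since $|D|$ is invertible, this is the summand of $H_*(SO(3);\kk)$ on
which $D$ acts by the nontrivial character of $D/C$. Right translations act
trivially on homology, so this summand is zero.

The fixed set $S^C$ is one circle if $q$ is odd, and three circles if $q=2$. Its
normal bundle is an orientable plane bundle on which $C$ acts by rotations, by
$-1$ when $q=2$. So the normal datum is trivial. With the same trivialization for
both Lagrangians, the induced spin structures differ by $\ell|_{S^C}$. The fixed
circle $O(2)/D=SO(2)/C$ lifts to the double cover, so $\ell$ vanishes on it. This
circle contributes $\kk^2$ to the Floer homology of the fixed pair.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:negative}
If $(G,\kk)$ is not admissible, then there is a $G$-triple with spin Lagrangians
and trivial normal datum along $M^G$ such that $HF(L_0,L_1;\kk)=0$ and
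$HF(L_0^G,L_1^G;\kk)\ne0$. For nonabelian $G$ it can be taken with $M^G$ finite
and $L_0$ displaceable from $L_1$.
\end{theorem}
\begin{proof}
A nonabelian compact group has an irreducible unitary representation of dimension
at least two. In this case use Lemma~\ref{lem:moment} and
Proposition~\ref{prop:nonabelian}. Now let $G$ be abelian. If $p=2$, then $G$ is
not an elementary abelian $2$-group, so it has a character with $\chi^2\ne1$. Use
Lemma~\ref{lem:moment} and Proposition~\ref{prop:two}. If $p\ne2$, then some
prime $q\ne p$ divides $|\pi_0G|$. Let $G$ act on the triple of
Proposition~\ref{prop:coprime} through a surjection $G\to\Z_q$.
\end{proof}

For finite $G$, Lemma~\ref{lem:transverse} lets us take the Lagrangians in these
examples to be transverse, as in \cite{BLM}.

\appendix
\section{Orientations}\label{app:signs}
Here $p$ is odd. We use the formalism of \cite{WW} and
\cite[Section~11]{Seidel}. In it, the sign of a strip is computed after
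trivializing the background bundle over the strip, and orientations are
compatible with deformations and direct sums of boundary value problems.

\begin{lemma}[Descent]\label{lem:descent}
Let $X$ be an $E$-triple. The action of $E$ lifts to its Pin structures. Their
products with the spin structure of $B_n$ descend to $X_{E,n}$, uniquely up to
isomorphism. If $X$ is an $(E\times\Z_p)$-triple, the descended classes are
$\Z_p$-invariant.
\end{lemma}
\begin{proof}
The lifts of elements of $E$ to the Pin structure on $L_i$ form an extension of
$E$ by the finite $2$-group $H^0(L_i;\Z_2)$. It splits, because $|E|$ is odd. The
same applies to $B_n$, and the product structure descends to the free quotient.
By transfer, a covering of odd degree is injective on $H^1(-;\Z_2)$. This gives
uniqueness, and uniqueness gives the last claim.
\end{proof}

The next argument is that of \cite[Appendix~A]{BLM}, applied after trivializing
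$R$ over a strip.

\begin{lemma}[Signs of fixed strips]\label{lem:signs}
Let $N$ be the triple in the proof of Proposition~\ref{prop:polarized}. Give its
fixed pair the relative Pin structures of $Y$, with background bundle
$R\oplus W$, carried along the isotopy from $K_1$ to $K_1'$. For suitable
orientations of the generators, each rigid strip has the same sign in $N$ as in
the fixed pair.
\end{lemma}
\begin{proof}
By \eqref{eq:cone}, the normal bundles of the germs $\Phi_s^{-1}(\nu_1)$ are
graphs over $\ii R$ for all $s$. So the structure carried to $K_1'$ is the one
obtained from $L_1$ by projecting $\nu_1'$ to $\ii R$.

We may assume that $F$ is connected. Let $R_0$ be the representation of $E$ on a
fiber of $R$. Choose one character from each conjugate pair of nontrivial
characters of $E$. This gives every real representation without invariant vectors
a complex structure, for which all equivariant maps are linear. In particular,
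the equivariant isometries of $R_0$ form a product of unitary groups, which is
connected. Fix an equivariant isometry $R_x\cong R_0$ at each generator $x$. For
every strip $u$, the isometries at its ends extend to an equivariant
trivialization of $u^*R$.

Use this trivialization to remove $R$ from the background bundle. The linearized
problem in $N$, with its Pin structures, is then the direct sum of two problems.
The first computes the sign of $u$ in the fixed pair. The second is $D^\perp$,
with the spin structures given by the trivialization. The deformation in Step~3
of the proof of Proposition~\ref{prop:polarized} can be taken through equivariant
operators. It ends at the constant problem $(R_0\otimes\C,R_0,\ii R_0)$.
Equivariant operators are complex linear, so the canonical orientations of the
determinant lines at the two invertible ends correspond.

Orient the normal factor of the orientation line in the same way at every
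generator. The constant problem then has sign $+1$. The normal capping operators
can be chosen equivariant, and so have even index. Hence reordering the factors
introduces no sign.
\end{proof}

\section*{Notation guide}
\begin{center}\small
\begin{tabular}{@{}p{0.21\textwidth}p{0.56\textwidth}p{0.13\textwidth}@{}}
\hline
Symbol & Meaning & Defined in\\
\hline
$X$, $f_i$, $W$ & Triple, primitives, background bundle & \S\ref{ss:setup}\\
$\xi$, $Y$, $\nu$, $\nu_i$ & Normal datum, its fixed triple and its bundles & \S\ref{ss:normal}\\
$R$ & Bundle of a real polarization & \S\ref{ss:normal}\\
$E$, $X_{E,n}$, $\rho_E$ & Elementary abelian group, Borel approximation, localized rank & \S\ref{ss:rank}\\
$U$, $\lambda_s$, $\Psi_s$, $N_\epsilon$ & Tube, its Liouville forms, comparison maps, model triple & \S\ref{ss:model}\\
$Q$, $\sigma$ & Complex quadratic form and its normalized real part & \S\ref{ss:polarized}\\
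$\kappa$ & Circle action extending an action of $\Z_p$ & \S\ref{ss:change}\\
\hline
\end{tabular}
\end{center}

\end{document}
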